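# Classifying and counting minimal-complexity hyperbolic 3-manifolds with geodesic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal M_{g,k}$ be the Frigerio–Martelli–Petronio class of minimal-complexity hyperbolic 3-manifolds with $k$ cusps and geodesic boundary of genus $g$. Ekanayake, Forester and Miller classified and counted these manifolds when $n=g-k$ is $0$ or $1$. We extend the classification to every $n$, give the exact count for $n=2$, and prove that, uniformly in $k\ge0$,
$$|\mathcal M_{n+k,k}|=\frac{1+O(1/n)}{4\sqrt6\,n}\binom{2n+k-1}{k}\Big(\frac{12n}{e}\Big)^n .$$

## 1. Introduction

For $g\ge2$ and $k\ge0$, consider the compact connected orientable 3-manifolds whose boundary consists of a surface of genus $g$ and $k$ tori. Any ideal triangulation of such a manifold has at least $g+k$ tetrahedra. Let $\mathcal M_{g,k}$ be the set of homeomorphism types that attain this bound.

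Frigerio, Martelli and Petronio [FMP] proved that these manifolds are hyperbolic. They also proved that $\mathcal M_{g,k}\neq\emptyset$ exactly when $g>k$, or $g=k$ is even. Throughout we put
$$n=g-k .$$

### Previous results

* Ekanayake, Forester and Miller [EFM] settled $n=0$ and $n=1$. For even $k$, the set $\mathcal M_{k,k}$ has one element. The elements of $\mathcal M_{k+1,k}$ correspond to the pairs $0\le i\le j$, not both even, with $i+j=k$. They also found the isometry groups in these two cases.
* For fixed $k$ and large $g$, one has $g^{cg}<|\mathcal M_{g,k}|<g^{Cg}$ for some constants $C>c>0$ [FMP, Theorem 1.4].
* For $k=0$, Magazinov and Shnurnikov [MS] sharpened this to
$$n^{-O(1)}\,(2n/3e)^n\le|\mathcal M_{n,0}|\le n^{O(1)}\,(180n)^n .$$
* For $n\ge2$, a few values are known from a computer census [FMP, §1]. In particular $|\mathcal M_{k+2,k}|=8,12,51$ for $k=0,1,2$.

### New results

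A *gluing* of $n$ tetrahedra is a partition of their $4n$ faces into $2n$ pairs, together with a simplicial isomorphism (a *pairing*) between the two faces of each pair. It is *one-edged* if the pairings identify all $6n$ unoriented edges to a single class. We do not require the quotient to be a manifold.

An *$(n,k)$-core* is a one-edged gluing of $n$ tetrahedra with an integer weight $\ell\ge0$ on each pairing, such that the weights sum to $k$ and the following holds:

> **(P)** The tetrahedra can be oriented so that a pairing reverses the boundary orientations exactly when its weight is even.

Isomorphisms of cores must respect pairings and weights. They need not respect orientations.

**Theorem 1 (classification).** *Let $n\ge1$ and $n+k\ge2$.*

1. *There is a canonical bijection from $\mathcal M_{n+k,k}$ to the set of isomorphism classes of $(n,k)$-cores.*
2. *The group $\operatorname{Isom}(M)$ is the automorphism group of the core of $M$. It is cyclic or dihedral, and its order divides $\gcd(12n,6k)$.*
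3. *For fixed $n$, the number $|\mathcal M_{n+k,k}|$ is a quasi-polynomial in $k$, of degree $2n-1$ on every residue class.*

Thus, for each $n$, one finite list of gluings describes the manifolds for all $k$. When $n=1$, the two weights are the invariants $i,j$ of [EFM]. The proof is an elementary extension of their chain construction.

Our main result is the following. It is new even for $k=0$, where the bounds above leave the exponential growth constant undetermined.

**Theorem 2 (asymptotic count).** *As $n\to\infty$, uniformly in $k\ge0$,*
$$|\mathcal M_{n+k,k}|=\frac{1}{4\sqrt6\,n}\binom{2n+k-1}{k}\Big(\frac{12n}{e}\Big)^n\Big(1+O\big(\tfrac1n\big)\Big).$$
*The proportion of these manifolds that have a non-trivial isometry is at most $C^n n^{-n/2}$, for an absolute constant $C$.*

We also solve exactly the first case left open in [EFM].

**Theorem 3.**
$$\sum_{k\ge0}|\mathcal M_{k+2,k}|\,z^k=\frac{23+68z+138z^2+92z^3+17z^4}{6(1-z^2)^4}+\frac{7+3z^2}{2(1-z^2)^3}+\frac{2}{3(1-z)(1-z^3)} .$$

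The coefficients begin $8,12,51,62,160,176,364,382$. The proof uses no computer, so the three census values are an independent check.

### Method

To prove Theorem 2, we write the number of one-edged gluings as a Gaussian integral in 12 commuting and 12 anticommuting variables, and then apply Laplace's method. Three ideas are borrowed from physics:

* Gaussian tensor integrals generate gluings of tetrahedra [ADJ].
* Anticommuting variables cancel unwanted closed loops [McK, PS].
* High orders of a diagram expansion are governed by a saddle point [Lip]. See [EH] for a use of this in graph enumeration.

Below, $C$ denotes an absolute constant that may change from line to line.

## 2. Cores: proof of Theorem 1

We use the following facts from [FMP, Theorem 1.2, Proposition 2.2 and its proof].

* Each $M\in\mathcal M_{g,k}$ has a unique ideal triangulation $\mathcal T$ with $g+k$ tetrahedra, and $\mathcal T$ is its canonical Kojima decomposition.
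* For each boundary torus, exactly two tetrahedra have a vertex on it, and their other vertices lie on the genus $g$ surface. They induce on the torus the triangulation with one vertex and two triangles.
* The remaining $n$ tetrahedra, called *compact*, have no vertex on a torus.
* Exactly one edge of $\mathcal T$ has no endpoint on a torus.

By canonicity and Mostow rigidity, $\operatorname{Isom}(M)$ is the combinatorial automorphism group of $\mathcal T$.

### Blocks and chains

The two tetrahedra at a cusp form a *block*, which is the cone on the two-triangle torus. A block has two free faces, its *bases*.

The automorphism group of a block is the point group of the hexagonal lattice, of order 12. Its central element $\iota=-1$ preserves orientation and exchanges the bases. It sends each side of one base to the side of the other base with which it is identified. Any simplicial isomorphism from a base of one block to a base of another extends uniquely to an isomorphism of blocks, and this extension commutes with $\iota$.

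Since $M$ is connected and $n\ge1$, the blocks are arranged base to base in $2n$ chains, some possibly empty. Each chain joins two distinct faces $F,F'$ of compact tetrahedra.

Along a chain of $\ell$ blocks, compose alternately the $\ell+1$ face identifications and the $\ell$ maps $\iota$. This gives a pairing $F\to F'$, to which we assign weight $\ell$. The face identifications reverse boundary orientations and $\iota$ preserves them, so (P) holds.

The edge classes of the resulting gluing correspond to the edges of $\mathcal T$ with no endpoint on a torus. There is only one such edge, so we have obtained an $(n,k)$-core.

An isomorphism of triangulations restricts to an isomorphism of cores. Conversely, an isomorphism of cores extends uniquely along each chain, block by block from one end. The extension is compatible with the last face identification because the isomorphism respects the pairing $F\to F'$. So isomorphisms of triangulations correspond bijectively to isomorphisms of cores.

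Finally, take any core, oriented as in (P). Replace each pairing by a chain of the prescribed length that induces it. By (P), the blocks can be oriented so that all face identifications reverse orientation. We obtain an ideal triangulation of a connected orientable manifold $M$, with $n+2k$ tetrahedra and $k+1$ edges.

The apices of the blocks give $k$ boundary tori. Every other vertex is an endpoint of the single remaining edge. That edge forms all three sides of some face, so its endpoints coincide. Hence there is exactly one more boundary component. Since
$$\chi(M)=(k+1)-(n+2k)=1-n-k,$$
that component has genus $n+k$. So $M\in\mathcal M_{n+k,k}$. This proves part 1 and the first sentence of part 2.

### Automorphisms

A *slot* is a face of one of the $n$ tetrahedra together with one of its sides. The *slot graph* $\Lambda$ of a gluing has the $12n$ slots as vertices, and two kinds of arcs:

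* an *inner arc* joins the two slots on an edge of a tetrahedron;
* an *outer arc* joins two slots matched by a pairing.

The gluing is one-edged exactly when $\Lambda$ is a single cycle.

**Lemma 4.** *The automorphism group of a core acts freely on the slots. A non-trivial automorphism preserves at most two arcs of $\Lambda$. On each tetrahedron that it preserves, it permutes the faces by a 3-cycle or a double transposition.*

*Proof.* Inner and outer arcs alternate around the cycle $\Lambda$. So an automorphism that fixes one slot fixes them all, and is trivial. A non-trivial symmetry of a cycle preserves at most two arcs. Finally, the identity and the transpositions of a tetrahedron fix a slot, so it remains only to exclude 4-cycles.

Suppose $\gamma$ induces a 4-cycle on a tetrahedron. Then $\gamma^2$ is non-trivial and preserves an inner arc, so it is a reflection of $\Lambda$. But a reflection is not a square in a dihedral group. ∎

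The automorphism group therefore embeds in a dihedral group, and its order divides $12n$. Give each slot the weight of its pairing. These weights are constant on orbits and sum to $6k$, so the order also divides $6k$. This proves part 2.

### Labelled cores

Fix $n$ numbered oriented tetrahedra. Let $X_{n,k}$ be the set of cores on them that satisfy (P) for the given orientations. Let $\Gamma_n$ be the group of simplicial automorphisms of their disjoint union that either preserve all orientations or reverse all orientations.

A core is connected, so the orientations in (P) are unique up to simultaneous reversal. Hence
$$\mathcal M_{n+k,k}\cong X_{n,k}/\Gamma_n,\qquad |\Gamma_n|=2\cdot12^n\,n!. \tag{1}$$

Fix $\gamma\in\Gamma_n$ and a $\gamma$-invariant one-edged gluing. The generating function of its invariant weightings is a product over the $\gamma$-orbits of pairings. An orbit of size $d$ contributes $1/(1-z^{2d})$ or $z^d/(1-z^{2d})$, according to the required parity. By Burnside's lemma, $|\mathcal M_{n+k,k}|$ is therefore a quasi-polynomial in $k$ of degree at most $2n-1$.

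Cores exist for $k=1$ and $k=2$ by [FMP, Proposition 1.3]. Adding even numbers to their weights shows that $|X_{n,k}|\ge c_nk^{2n-1}$ for all $k\geq 1$, with $c_n>0$. This proves part 3. ∎

## 3. Reduction of Theorem 2 to a polynomial estimate

**Lemma 5.** *At most $C^n n^{n/2}\binom{2n+k-1}{k}$ manifolds in $\mathcal M_{n+k,k}$ have a non-trivial isometry.*

*Proof.* Stabilisers in (1) have order at most $12n$. So the number in question is at most
$$\frac{12n}{|\Gamma_n|}\sum_{\gamma\text{ of prime order}}|\operatorname{Fix}\gamma| .$$

Let $\gamma$ have prime order $p$ and fix some core. Suppose it preserves $f$ tetrahedra and permutes the rest in $c$ cycles of length $p$. By Lemma 4 it has $m=4c+2f\le4n$ orbits of faces, and $f=0$ unless $p\le3$. In either case $p^m\le C^n$.

An invariant gluing induces an involution of the set of face orbits. There are at most $2^m m^{m/2}$ such involutions. Given the involution, the gluing is determined by choosing a partner and a pairing for one face in each orbit. This can be done in at most $(6p)^m$ ways. Each gluing has at most $\binom{2n+k-1}{k}$ weightings. Thus
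$$|\operatorname{Fix}\gamma|\le C^n n^{2c+f}\binom{2n+k-1}{k}.$$

There are at most $24^n n!/(f!\,c!)$ elements $\gamma$ with given $(p,f)$, and $O(n^2)$ possible pairs $(p,f)$. The lemma follows from $n^{c+f}/(c!\,f!)\le e^{2n}$ and $c\le n/2$. ∎

For a pairing $\phi$, put $s(\phi)=1$ if it reverses the boundary orientations, and $s(\phi)=-1$ otherwise. Define
$$P_n(t)=\frac1{(4n-1)!!\;6^{2n}}\sum_{\omega}\ \prod_{\phi\in\omega}\big(1+t\,s(\phi)\big),$$
where $\omega$ runs over all one-edged gluings of the $n$ numbered oriented tetrahedra. This is a polynomial of degree at most $2n$.

The generating function of the weights allowed on $\phi$ is
$$\frac12\Big(\frac1{1-z}+\frac{s(\phi)}{1+z}\Big).$$
Therefore
$$\sum_k|X_{n,k}|\,z^k=\frac{(4n-1)!!\;9^n}{(1-z)^{2n}}\;P_n\Big(\frac{1-z}{1+z}\Big). \tag{2}$$

**Proposition 6.** *There is $r_0>1$ such that, uniformly for complex $|t|\le r_0$,*
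$$P_n(t)=\sqrt{\frac{\pi}{24n}}+O(n^{-3/2}).$$

The value $P_n(1)$ is the probability that a uniformly random orientation-reversing gluing of $n$ tetrahedra, as in [PR], has exactly one edge.

*Proof of Theorem 2, assuming Proposition 6.* Write
$$P_n(t)-\sqrt{\pi/(24n)}=\sum_{j=0}^{2n}d_jt^j .$$
Cauchy's estimate gives $|d_j|\le Cn^{-3/2}r_0^{-j}$, so $\sum_j|d_j|=O(n^{-3/2})$.

For $0\le j\le 2n$, the coefficient of $z^k$ in $(1-z)^{-(2n-j)}(1+z)^{-j}$ has absolute value at most $\binom{2n+k-1}{k}$. So (1) and (2) give, uniformly in $k$,
$$\frac{|X_{n,k}|}{|\Gamma_n|}=\frac{(4n-1)!!\;9^n}{2\cdot12^n\,n!}\binom{2n+k-1}{k}\sqrt{\frac{\pi}{24n}}\,\big(1+O(1/n)\big).$$

By Stirling's formula,
$$(4n-1)!!=\sqrt2\,(4n/e)^{2n}\big(1+O(1/n)\big). \tag{3}$$
Hence
$$\frac{(4n-1)!!\;9^n}{2\cdot12^n\,n!}=\frac{(12n/e)^n}{2\sqrt{\pi n}}\big(1+O(1/n)\big),$$
and $|X_{n,k}|/|\Gamma_n|$ has the asymptotics stated in Theorem 2.

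This ratio equals $\sum_M1/|\operatorname{Isom}M|$, summed over $\mathcal M_{n+k,k}$. Lemma 5 now gives both assertions of the theorem. ∎

## 4. An integral formula for $P_n$

### Gaussian superintegrals

We use the elementary calculus of anticommuting variables [Ber].

Let $W=W_0\oplus W_1$ be a finite-dimensional complex super vector space with a non-degenerate even supersymmetric bilinear form $(\ ,\ )$. Thus the form is symmetric on $W_0$ and symplectic on $W_1$. Put $\operatorname{sdim}W=\dim W_0-\dim W_1$.

A *point* of $W$ is an even element of $\mathcal A\otimes W$, where $\mathcal A$ is any supercommutative algebra. For points $Y,Y'$, the product $(Y,Y')=(Y',Y)$ is even and so commutes with everything. Working with points therefore avoids signs.

Choose a real form $E$ of $W_0$ on which the form is positive definite. The generic point of $W$ is $T=b+\theta$, where $b\in E$ has orthonormal coordinates $b_i$ and $\theta$ has anticommuting coordinates in a basis of $W_1$. Put
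$$DT=\prod_i\frac{db_i}{\sqrt{2\pi}}\;D\theta,\qquad \mathbb E_T\,F=\int F(T)\,e^{-(T,T)/2}\,DT .$$
Here $\int D\theta$ extracts the top coefficient in $\theta$, normalised so that $\int e^{-(\theta,\theta)/2}D\theta=1$.

The measure factorises over orthogonal sums, and $D(\lambda T)=\lambda^{\operatorname{sdim}W}DT$ for $\lambda>0$. Completing the square gives $\mathbb E_Te^{(Y,T)}=e^{(Y,Y)/2}$. These facts yield the standard identities
$$\mathbb E_T\prod_{i=1}^{2m}(Y_i,T)=\sum_{\text{perfect matchings}}\ \prod_{\{i,j\}}(Y_i,Y_j),\qquad \mathbb E_T\,(T,T)=\operatorname{sdim}W. \tag{4}$$

### The model

Let $V_0$ have orthonormal basis $\mathbf e_1,\mathbf e_2$, and let $V_1$ have symplectic basis $\mathbf f_1,\mathbf f_2$. Put $V=V_0\oplus V_1$. Then $\operatorname{sdim}V=0$ and $\operatorname{sdim}V_1=-2$.

Give $V^{\otimes3}$ the product form and the action of $S_3$, both defined with the usual sign rule. For points of $V$ we then have
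$$(v_1\otimes v_2\otimes v_3,\ v_1'\otimes v_2'\otimes v_3')=(v_1,v_1')(v_2,v_2')(v_3,v_3'),$$
and $S_3$ permutes the factors without signs.

Let $W_+$ and $W_-$ be the images of the orthogonal projections
$$\Pi_+=\tfrac16\sum_{\sigma\in S_3}\sigma,\qquad \Pi_-=\tfrac16\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\sigma .$$
From now on $W=W_+\oplus W_-$. This is the space of cyclically invariant tensors. We have
$$W_+\cong\bigoplus_jS^{3-j}V_0\otimes\textstyle\bigwedge^jV_1,\qquad W_-\cong\displaystyle\bigoplus_j\textstyle\bigwedge^{3-j}V_0\otimes S^jV_1 .$$
So each of $W_\pm$ has dimension $(6|6)$, and $W$ has dimension $(12|12)$.

Attach an independent generic point $v_a$ of $V$ to each edge $a$ of an oriented tetrahedron. If a face $F$ has sides $a,a',a''$ in cyclic order, put $Y_F=v_a\otimes v_{a'}\otimes v_{a''}$. Define a quartic polynomial on $W$ by
$$Q(T)=\mathbb E_v\prod_F(Y_F,T).$$
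Define $R(T)$ in the same way, except that on one marked edge $v_a$ is a generic point of $V_1$.

For $\tau\in\mathbb C$ and $T=T_++T_-$, put
$$Q_\tau(T)=Q(T_++\tau T_-),\qquad R_\tau(T)=R(T_++\tau T_-).$$

**Lemma 7.** $\ \mathbb E_T\big[R_\tau Q_\tau^{\,n-1}\big]=-2\,(4n-1)!!\;P_n(-\tau^2)$.

*Proof.* Use one tetrahedron for each of the $n$ factors, and integrate over $T$ first. By (4), the result is a sum over the partitions of the $4n$ faces into pairs. A pair $\{F,F'\}$ contributes the factor
$$\big(Y_F,(\Pi_++\tau^2\Pi_-)Y_{F'}\big)=\frac16\sum_{\phi:F\to F'}\big(1-\tau^2s(\phi)\big)\prod_{a\subset F}(v_a,v_{\phi(a)}).$$

Expanding these factors gives a sum over all gluings. In a given gluing, each edge class contributes a cyclic product
$$(v_1,v_2)(v_2,v_3)\cdots(v_r,v_1).$$
By (4), integrating out $v_2,\dots,v_r$ leaves $(v_1,v_1)$.

For the class of the marked edge, take $v_1$ to be the marked variable. That class contributes $\operatorname{sdim}V_1=-2$. Any other class contributes $\operatorname{sdim}V=0$. So only the one-edged gluings survive. ∎

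## 5. Proof of Proposition 6

### The contour

Give $V^{\otimes3}$ the Hermitian norm $\|\cdot\|$ for which the tensor products of basis vectors are orthonormal.

On the even part of $V^{\otimes3}$, the Gram matrix $B$ of the bilinear form is a symmetric signed permutation matrix. So $X\mapsto B\bar X$ is an antilinear involution. It commutes with $S_3$, which acts by signed permutation matrices preserving $B$.

We take $E$ to be its fixed space in $W_0$. Then $(b,b)=\|b\|^2$ for $b\in E$. Note also that $W_+$ and $W_-$ are orthogonal for the Hermitian product.

The group $SO(2)$ of rotations of $\mathbb R\mathbf e_1+\mathbb R\mathbf e_2$ acts on $W$. It preserves both forms, and it preserves $E$, $DT$, $Q_\tau$ and $R_\tau$. It acts freely and transitively on the circle
$$\mathcal C=\{v^{\otimes3}:\ v\in\mathbb R\mathbf e_1+\mathbb R\mathbf e_2,\ \|v\|=1\}\subset E .$$

Substitute $T\mapsto\sqrt{4n}\,T$ in Lemma 7. Since $\operatorname{sdim}W=0$, we get
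$$-2(4n-1)!!\,P_n(-\tau^2)=(4n)^{2n}I_n,\qquad I_n=\int R_\tau Q_\tau^{\,n-1}e^{-2n(T,T)}\,DT. \tag{5}$$

### The global maximum

For $b\in E$, put $\Phi_\tau(b)=|Q_\tau(b)|\,e^{-2\|b\|^2}$.

**Lemma 8.** *If $|\tau|\le1$, then $\Phi_\tau\le e^{-2}$ on $E$, with equality only on $\mathcal C$.*

*Proof.* For any four arrays, Cauchy–Schwarz gives
$$\Big|\sum A^1_{ijl}\,A^2_{ipq}\,A^3_{mjp}\,A^4_{mlq}\Big|\le\|A^1\|_{\rm op}\,\|A^2\|\,\|A^3\|\,\|A^4\| . \tag{6}$$
To see this, sum over $i$ and over $m$ first. Here $\|A^1\|_{\rm op}$ is the operator norm of the matrix with rows $i$ and columns $(j,l)$. It is at most $\|A^1\|$, with equality only if that matrix has rank at most one.

Let $0\ne X\in W_0$. In coordinates, $Q(X)$ is a sum of the shape (6) with a sign on each term. Each array is $X$ with its indices reordered, and possibly with $\mathbf f_1,\mathbf f_2$ interchanged in some positions. Applying (6) to the absolute values of the entries gives
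$$|Q(X)|\le\|X\|^4 .$$

Suppose that equality holds. The array $|X_{ijl}|$ is cyclically symmetric, so it has rank one with respect to each of its three indices. Hence $|X_{ijl}|=\alpha_i\alpha_j\alpha_l$ for some $\alpha\ge0$.

Since $X$ is even, its coefficients on $\mathbf f_1^{\otimes3}$ and $\mathbf f_2^{\otimes3}$ vanish. So $\alpha$ vanishes on $\mathbf f_1$ and $\mathbf f_2$, and $X\in V_0^{\otimes3}$.

Now no signs occur, and (6) applies to $X$ itself. The same argument gives $X=v^{\otimes3}$ with $v\in V_0$. Then $Q(X)=(v,v)^6$, so $|(v,v)|=\|v\|^2$. Thus $v$ is a complex multiple of a real vector.

Apply this to $X=b_++\tau b_-$, for which $\|X\|\le\|b\|$. We obtain
$$\Phi_\tau(b)\le\|b\|^4e^{-2\|b\|^2}\le e^{-2}.$$
Equality forces $\|X\|=\|b\|=1$ and $X=\lambda v^{\otimes3}\in W_+$, with $v$ a real unit vector and $|\lambda|=1$. Then $b_+=X$ and $b_-=0$. Since $b\in E$, we have $\lambda=\pm1$, so $b\in\mathcal C$. ∎

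### Expansion near the maximum

Put $T_0=\mathbf e_1^{\otimes3}$ and $U=\mathbb C\mathbf e_2\oplus V_1$. For $u\in U$, put
$$\hat u=(u\otimes\mathbf e_1\otimes\mathbf e_1+\mathbf e_1\otimes u\otimes\mathbf e_1+\mathbf e_1\otimes\mathbf e_1\otimes u)/\sqrt3 .$$
The map $u\mapsto\hat u$ is an isometric embedding of $U$ in $W_+$.

Grading tensors by the number of factors in $U$ gives an orthogonal decomposition $W=\mathbb CT_0\oplus\hat U\oplus H$. Here $H$ is the part with at least two such factors. This decomposition is compatible with $E$ and with $W_\pm$.

Write $T=xT_0+\hat u+h$, and let $\eta$ be the $V_1$-component of $u$.

**Lemma 9.** *Up to terms of degree at least 3 in $(u,h)$,*
$$Q_\tau(T)=x^4+2x^2(u,u),\qquad R_\tau(T)=\tfrac13x^2(\eta,\eta).$$

*Proof.* The parameter $\tau$ affects only $h$, so we may take $\tau=1$.

Write $v_a=\gamma_a\mathbf e_1+u_a$, with $u_a$ a generic point of $U$. Each $v_a$ occurs in two faces. A term that uses $\gamma_a\mathbf e_1$ in one of them and $u_a$ in the other has expectation zero. So $Q$ is a sum over the sets $S$ of edges at which $u_a$ is used.

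A face with no side in $S$ gives a factor linear in $x$. Every other face gives a factor linear in $(u,h)$. The empty set contributes $x^4$. Each of the six singletons contributes
$$\tfrac13x^2\,\mathbb E\,(u_a,u)^2=\tfrac13x^2(u,u).$$
A larger set contains sides of at least three faces, so its term has degree at least 3 in $(u,h)$.

For $R$, the marked edge always belongs to $S$, and its singleton contributes $\frac13x^2(\eta,\eta)$. ∎

The velocity of the rotation at $T_0$ is $\sqrt3\,\hat{\mathbf e}_2$. Let $N\subset W$ be the orthogonal complement of this vector, so that $\operatorname{sdim}N=-1$. We write the generic point of $N$ in two ways:
$$Z=\xi T_0+\hat\eta+h=\zeta+\theta,\qquad \zeta\in E\cap N .$$

For small $\delta>0$, the map $(\alpha,\zeta)\mapsto\operatorname{rot}_\alpha(T_0+\zeta)$, with $\alpha\in\mathbb R/2\pi\mathbb Z$ and $\|\zeta\|<\delta$, parametrises a tube around $\mathcal C$. Its Jacobian $j(\zeta)$ is the $\hat{\mathbf e}_2$-component of the velocity at $T_0+\zeta$. So $j$ is affine and $j(0)=\sqrt3$.

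For $T=T_0+Z$, Lemma 9 gives
$$\log Q_\tau(T)-2(T,T)=-2-4\xi^2-2(h,h)+G(Z),$$
$$A(Z):=j(\zeta)\,\frac{R_\tau(T)}{Q_\tau(T)}=\frac{(\eta,\eta)}{\sqrt3}+(\text{terms of degree}\ge3).$$
Here $G$ has only terms of degree at least 3 in $Z$. Both $G$ and $A$ are analytic near $\zeta=0$, with bounds uniform for $|\tau|\le2$.

Fix $\delta$ small enough that these statements hold on the closed tube, and that $|G(\zeta)|\le\|\zeta\|^2$ whenever $\|\zeta\|\le\delta$ and $|\tau|\le 2$.

### Outside the tube

The function $\Phi_\tau(b)$ is continuous and tends to zero as $\|b\|\to\infty$, uniformly for $|\tau|\le2$. By Lemma 8 and compactness, there are $\rho\in(1,2]$ and $\kappa<1$ such that $\Phi_\tau\le\kappa e^{-2}$ outside the tube for all $|\tau|\le\rho$.

There are 12 anticommuting variables, so $(Q_\tau(b+\theta)-Q_\tau(b))^7=0$. After integration over $\theta$, the integrand of $I_n$ is therefore bounded, for $n\ge7$, by
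$$Cn^{12}(1+\|b\|)^C\,e^{-14\|b\|^2}\,\Phi_\tau(b)^{n-7}.$$
So the complement of the tube contributes $O(n^{12}\kappa^ne^{-2n})$ to $I_n$.

### Inside the tube

After integration over $\theta$, the integrand is an $SO(2)$-invariant function of $b$. Integrating over $\alpha$ gives a factor $2\pi/\sqrt{2\pi}$. So the tube contributes
$$\sqrt{2\pi}\,e^{-2n}\int_{\|\zeta\|<\delta}A(Z)\,e^{-4n\xi^2-2n(h,h)+nG(Z)}\,DZ .$$

Put $\varepsilon=(4n)^{-1/2}$ and substitute $Z\mapsto\varepsilon Z$. Since $\operatorname{sdim}N=-1$, the contribution becomes
$$\sqrt{2\pi}\,e^{-2n}\,\varepsilon\int_{\|\zeta\|<\delta/\varepsilon}K(\varepsilon,Z)\,e^{-\xi^2-(h,h)/2}\,DZ, \tag{7}$$
where
$$K(r,Z)=r^{-2}A(rZ)\,\exp\big(G(rZ)/(4r^2)\big).$$

The function $K$ is smooth at $r=0$. We have $K(0,Z)=(\eta,\eta)/\sqrt3$, and $\partial_rK(0,Z)$ is a polynomial with terms of degrees 3 and 5 only.

We now bound the second derivative. Let $0\le r\le\varepsilon$ and $\|\zeta\|<\delta/\varepsilon$. By Taylor's formula, all $\theta$-coefficients of $r^{-2}A(rZ)$, of $r^{-2}G(rZ)$, and of their first two $r$-derivatives are $O((1+\|\zeta\|)^4)$. The $\theta$-free part of the exponent in $K$ has modulus at most $\|\zeta\|^2/4$, and the rest of the exponent is nilpotent. Hence all $\theta$-coefficients of $\partial_r^2K$ are
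$$O\big((1+\|\zeta\|)^C\,e^{\|\zeta\|^2/4}\big).$$
The Gaussian factor in (7) has $\theta$-coefficients $O(e^{-\|\zeta\|^2/2})$.

Expand $K(\varepsilon,Z)$ to first order in $\varepsilon$. By these bounds, the remainder contributes $O(\varepsilon^2)$ to the integral in (7). The linear term contributes zero, because its coefficient of degree 12 in $\theta$ is odd in $\zeta$, even after multiplication by the Gaussian factor. In the constant term, we may remove the restriction on $\zeta$ at an exponentially small cost.

The remaining integral factorises, and
$$\int e^{-\xi^2}\frac{d\xi}{\sqrt{2\pi}}=\frac1{\sqrt2},\qquad \int e^{-(h,h)/2}Dh=1,\qquad\int(\eta,\eta)\,D\eta=-2 .$$
The last identity holds because $e^{-(\eta,\eta)/2}=1-(\eta,\eta)/2$. So the integral in (7) equals $-\sqrt{2/3}+O(1/n)$.

Combining the two regions, we obtain, uniformly for $|\tau|\le\rho$,
$$I_n=-e^{-2n}\sqrt{\frac{\pi}{3n}}\,\big(1+O(1/n)\big).$$
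By (3) and (5),
$$P_n(-\tau^2)=\frac1{2\sqrt2}\sqrt{\frac\pi{3n}}\,\big(1+O(1/n)\big).$$
This is Proposition 6 with $r_0=\rho^2$. The proof of Theorem 2 is complete. ∎

## 6. Two compact tetrahedra: proof of Theorem 3

Number the faces of each tetrahedron $0,1,2,3$. Write $fh$ for the slot of face $f$ on the edge that it shares with face $h$. Inner arcs join $fh$ to $hf$.

A pairing from face $f$ to face $f'$ is described by a permutation $\sigma\in S_4$ with $\sigma(f)=f'$. In this section the numberings need not agree with the orientations in (P). Condition (P) then reads as follows.

* A pairing of a tetrahedron with itself has even weight exactly when $\sigma$ is odd.
* The sign $(-1)^\ell\operatorname{sgn}\sigma$ is the same for all pairings between the two tetrahedra.

Even and odd weights have generating functions
$$x=\frac1{1-z^2},\qquad y=\frac z{1-z^2}.$$
Let $x_2,y_2$ be the same functions of $z^2$. Let $w$ denote the exchange of the two tetrahedra, and put $a=(01)$, $b=(23)$ and $\nu=ab$.

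The two tetrahedra are joined by either two or four pairings. In each case we apply Burnside's lemma.

### 6.1. Self-pairings

Pair face 0 of a tetrahedron with its face 1. If $\sigma(1)=0$, then $\Lambda$ contains a cycle of length two, which is not allowed. The other four choices connect the slots of faces 2 and 3 as follows.

| type | $\sigma$ | weight | connections |
|---|---|---|---|
| straight | $(0123)$, $(0132)$ | even | 20–31, 21–30, 23–32 (the map $\nu$) |
| bent | $(012)$, $(013)$ | odd | 20–21, 30–31, 23–32 |

Call the slots $23$ and $32$ *special*.

### 6.2. Two connecting pairings

Number the faces so that faces 0 and 1 of each tetrahedron are paired with each other. Let $\alpha$ pair the two faces numbered 2, and let $\beta$ pair the two faces numbered 3.

The renumbering group has order 16. It is generated by $w$, by $a$ on either tetrahedron, and by $b$ on both at once.

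*The identity.* By §6.1, the gluing is one-edged in exactly the following cases.

* Both self-pairings are straight, and $\nu\beta^{-1}\nu\alpha$ is a 3-cycle. This gives 12 pairs $(\alpha,\beta)$, all with equal signs.
* Exactly one is bent, say the first, and $\beta^{-1}\nu\alpha$ does not send $23$ to $32$. This gives 24 pairs, half with equal signs.
* Both are bent, and neither $\alpha$ nor $\beta$ matches two special slots. This gives 16 pairs, half with equal signs.

The generating function is
$$F_1=48x^2(x^2+y^2)+(96xy+32y^2)(x+y)^2 .$$

*Other elements.* By Lemma 4, a non-trivial automorphism preserving both tetrahedra would act as $\nu$ on each. It would then preserve four inner arcs, which is impossible. So every non-trivial automorphism is an involution exchanging the tetrahedra. The group contains four such involutions: two conjugates of $w$ and two conjugates of $wb$. For each of them, one self-pairing determines the other, and their weights are equal.

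A core fixed by $w$ has $\alpha^2=\beta^2=1$. Each slot fixed by the permutation $\alpha$ or $\beta$ gives an invariant outer arc, so Lemma 4 forces both to be transpositions. There are 6 valid pairs in the straight case and 4 in the bent case. Hence
$$F_2=(12x_2+8y_2)(x^2+y^2).$$

A core fixed by $wb$ has $\beta=b\alpha^{-1}b$, with equal weights on $\alpha$ and $\beta$. In the straight case, $(a\alpha)^2$ must be a 3-cycle, which leaves 2 choices of $\alpha$. In the bent case there are 4 choices. Hence
$$F_3=(4x_2+8y_2)(x_2+y_2).$$

So cores with two connecting pairings contribute $(F_1+2F_2+2F_3)/16$.

### 6.3. Four connecting pairings

Pair face $f$ of the first tetrahedron with face $f$ of the second, by a permutation $\sigma_f$ fixing $f$. The renumbering group is $S_4\times\langle w\rangle$, of order 48.

*The identity.* Introduce variables $m_f$ with $m_f^2=1$. Record a gluing by the product of those $m_f$ for which $\sigma_f$ is odd. Put
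$$u=m_0+m_1,\quad p=m_0m_1,\quad v=m_2+m_3,\quad q=m_2m_3 .$$

For $i\in\{0,1\}$ and $j\in\{2,3\}$, let $r_{ij}$ and $r'_{ij}$ be the edges between faces $i$ and $j$ in the first and second tetrahedron. The pairings $\sigma_0,\sigma_1$ induce a *left* matching of these eight edges. The pairings $\sigma_2,\sigma_3$ induce a *right* matching.

For $\pi=(\pi_0,\pi_1)\in\{0,1\}^2$, let $L_\pi$ be the matching that joins $r_{ij}$ to $r'_{ij'}$, where $j'=j$ exactly when $\pi_i=0$. Label this pair $i$. A *switch* of $L_\pi$ chooses one pair labelled 0 and one labelled 1, and rematches their four edges, primed with primed and unprimed with unprimed.

Given $\sigma_i$, delete $1-i$ from its cycle notation, and let $\pi_i$ be the parity of the resulting permutation of $\{2,3\}$. The 36 pairs $(\sigma_0,\sigma_1)$ fall into three groups.

* If both $\sigma_0(1)=1$ and $\sigma_1(0)=0$, a short cycle closes up. We discard these 4 pairs.
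* If exactly one of these equalities holds, the left matching is $L_\pi$. For each $\pi$, the monomials of the four such pairs sum to $2u\,m_0^{\pi_0}m_1^{\pi_1}$.
* If neither holds, the left matching is a switch of $L_\pi$. Each of the four switches occurs once, with monomial $p\,m_0^{\pi_0}m_1^{\pi_1}$.

The same description holds on the right, with matchings $R_{\pi'}$, labels 2 and 3, and $v,q$ in place of $u,p$.

Up to symmetry, $L_\pi\cup R_{\pi'}$ depends only on $|\pi|=\pi_0+\pi_1$ and $|\pi'|$. The table lists its cycles as words in the labels. It also lists the number of ways to obtain a single cycle by switching on the indicated sides. The omitted rows follow by exchanging left and right.

| $(\lvert\pi\rvert,\lvert\pi'\rvert)$ | cycles | neither | left only | right only | both |
|---|---|---|---|---|---|
| (0,0) | (02)(03)(12)(13) | 0 | 0 | 0 | 0 |
| (1,0) | (0203)(12)(13) | 0 | 0 | 0 | 8 |
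| (2,0) | (0203)(1213) | 0 | 4 | 2 | 8 |
| (1,1) | (030212)(13) | 0 | 2 | 2 | 8 |
| (2,1) | (03021312) | 1 | 4 | 4 | 8 |
| (2,2) | (0312)(0213) | 0 | 2 | 2 | 8 |

To check the table, orient the cycles so that left pairs run from unprimed to primed edges. A switch joins head to head and tail to tail. It merges two different cycles, and it leaves a single cycle connected while reversing a segment. Two switches therefore produce one cycle in exactly these situations:

* there are three cycles, and the switches connect all of them;
* there are two cycles, and exactly one of the switches joins them;
* there is one cycle, and the two chosen pairs of letters do not interlace.

Put $\Sigma=2uv+4pv+4uq+2pq$. Summing the four columns over all $\pi,\pi'$ gives
$$4uv(pv+uq)+2pv(4p+2q+\Sigma)+2uq(2p+4q+\Sigma)+8pq\big[(1+u+p)(1+v+q)-1\big].$$
Using $m_f^2=1$, this simplifies to
$$40+36(u+v)+24(p+q+uv)+28(pv+uq).$$

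By (P), the set of pairings of odd weight is either the set where $\sigma_f$ is odd or its complement. So the generating function is
$$G_1=40(x^4+y^4)+256(x^3y+xy^3)+288x^2y^2 .$$

*Elements that fix no core.* Lemma 4 excludes transpositions and 4-cycles. Double transpositions and $w$ would each preserve at least four arcs. Taking powers then excludes $w$ times a 3-cycle or a 4-cycle.

The involution $w\nu$ preserves no arc, so it would be the half-turn of the 24-cycle $\Lambda$. But the half-turn moves each slot across six outer arcs, and so does not exchange the tetrahedra. Hence $w\nu$ is excluded too. Two conjugacy classes remain.

*The eight conjugates of $c=(123)$.* In a core fixed by $c$, we have $\sigma_0=c^m$ for some $m\in\mathbb Z/3$, and $\sigma_1$ determines $\sigma_2$ and $\sigma_3$.

In $\Lambda/\langle c\rangle$, the slots $12$ and $13$ of each tetrahedron are joined, and the two slots $10$ are joined through face 0. So the quotient is a single cycle exactly when $\sigma_1(0)\ne0$. This allows two even and two odd choices of $\sigma_1$.

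That cycle crosses face 0 once. Its threefold cover is therefore connected for exactly two values of $m$. Hence
$$G_2=\frac4{(1-z)(1-z^3)} .$$

*The six conjugates of $wa$.* In a core fixed by $wa$, we have $\sigma_1=a\sigma_0^{-1}a$. The permutations $a\sigma_2$ and $a\sigma_3$ square to 1, and by Lemma 4 they are transpositions. So $\sigma_2$ and $\sigma_3$ are even.

The quotient is one tetrahedron with self-pairing $a\sigma_0$, whose faces 2 and 3 are folded by these transpositions. Since there is an invariant arc, $\Lambda$ is connected exactly when its quotient is.

By §6.1, a straight self-pairing ($\sigma_0$ even) allows 6 pairs of folds. A bent one ($\sigma_0$ odd) allows 4. Hence
$$G_3=12(x_2x^2+y_2y^2)+8(y_2x^2+x_2y^2).$$

So cores with four connecting pairings contribute $(G_1+8G_2+6G_3)/48$.

### 6.4. The sum

Substituting the values of $x,y,x_2,y_2$ gives
$$\frac{F_1}{16}+\frac{G_1}{48}=\frac{23+68z+138z^2+92z^3+17z^4}{6(1-z^2)^4},$$
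$$\frac{F_2+F_3+G_3}{8}=\frac{7+3z^2}{2(1-z^2)^3},\qquad \frac{G_2}6=\frac2{3(1-z)(1-z^3)} .$$
By Theorem 1, the sum of these three expressions is $\sum_k|\mathcal M_{k+2,k}|z^k$. ∎

## References

[ADJ] J. Ambjørn, B. Durhuus, T. Jonsson, *Three-dimensional simplicial quantum gravity and generalized matrix models*, Modern Phys. Lett. A 6 (1991).

[Ber] F. A. Berezin, *Introduction to Superanalysis*, Reidel, 1987.

[EFM] A. Ekanayake, M. Forester, N. Miller, *Minimal complexity cusped hyperbolic 3-manifolds with geodesic boundary*, arXiv:2508.18524.

[EH] O. Evnin, W. Horinouchi, *A Gaussian integral that counts regular graphs*, arXiv:2403.04242.

[FMP] R. Frigerio, B. Martelli, C. Petronio, *Dehn filling of cusped hyperbolic 3-manifolds with geodesic boundary*, J. Differential Geom. 64 (2003), 425–455.

[Lip] L. N. Lipatov, *Divergence of the perturbation-theory series and the quasi-classical theory*, Soviet Phys. JETP 45 (1977).

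[McK] A. J. McKane, *Reformulation of $n\to0$ models using anticommuting scalar fields*, Phys. Lett. A 76 (1980).

[MS] A. Magazinov, I. Shnurnikov, *On the number of hyperbolic manifolds of complexity $n$*, arXiv:1412.8423.

[PR] B. Petri, J. Raimbault, *A model for random three-manifolds*, arXiv:2009.11923.

[PS] G. Parisi, N. Sourlas, *Self avoiding walk and supersymmetry*, J. Physique Lett. 41 (1980).
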